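\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Epitaxial growth beyond small data]{Multiplicity beyond small data for a fourth order elliptic problem of epitaxial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Epitaxial growth, biharmonic operator, Hessian determinant, stable solutions, multiplicity, vanishing moment method.\\ \indent 2020 {\it MSC: 35J40, 35J35, 35J96, 35B25, 34B15.}}


\begin{document}

\begin{abstract}
We consider the equation
$$\Delta^2u=\det(D^2u)+\lambda f,\qquad x\in\Omega\subset\mathbb{R}^2,$$
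with $f\in L^1(\Omega)$. Escudero and Peral found two solutions for Dirichlet conditions and small $\lambda$. We show that the Navier problem is also variational. In every smooth bounded domain both problems have two solutions up to an extremal parameter, which is finite for nontrivial $f\ge0$. In two situations we remove all restrictions on $\lambda$. If $\Omega$ is convex and $f\le0$, the Navier problem has two solutions for every $\lambda>0$; one of them, divided by $\sqrt\lambda$, converges to the Alexandrov solution of a Monge-Amp\`ere equation. If $\Omega$ is an annulus and $f$ is radial, both problems have infinitely many solutions for every $\lambda$. In particular, a threshold for solvability does not exist in general smooth domains.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{P}
\Delta^2u=\det(D^2u)+\lambda f,\qquad x\in\Omega\subset\mathbb{R}^2,
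\end{equation}
where $\Omega$ is a smooth bounded domain, $f\in L^1(\Omega)$ and $\lambda\ge0$. It is supplemented either with the Dirichlet conditions
\begin{equation}\label{dir}
u=0,\quad \frac{\partial u}{\partial n}=0\quad\hbox{on }\partial\Omega,
\end{equation}
where $n$ is the outer unit normal, or with the Navier conditions
\begin{equation}\label{nav}
u=0,\quad \Delta u=0\quad\hbox{on }\partial\Omega.
\end{equation}
Its solutions are the steady states of a model of epitaxial growth proposed in \cite{E}. In that model $u$ is the height of a film and $\lambda f$ is the rate at which material is added or, where $f<0$, removed.

Escudero and Peral \cite{EP} proved that for small $\lambda$ the Dirichlet problem has two solutions, a local minimum and a mountain pass point of an energy functional. This was extended to small inhomogeneous boundary data in \cite{EGP}. For the Navier problem they obtained one small solution by contraction, and the survey \cite{EGHPT} records that no suitable functional was known. More is known about radial solutions in a disk. In that class both problems have two solutions for small $\lambda$ \cite{EHPT1}. Large positive data admit no radial solution, while negative data of any size admit one \cite{EHPT2,ET}. The existence of such a threshold for solvability in general smooth domains is posed as an open problem in \cite[Section 5.1]{EP}.

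When $f\le0$, the function $v=u/\sqrt\lambda$ solves $-\varepsilon\Delta^2v+\det(D^2v)=|f|$ with $\varepsilon=\lambda^{-1/2}$. This is the \emph{vanishing moment} approximation of the Monge-Amp\`ere equation introduced by Feng and Neilan \cite{FN1}. They proved existence and convergence in the radial case \cite{FN2}, which is still the case quoted in the recent paper \cite{CGZ}. We know of no earlier existence proof for large $\lambda$ without radial symmetry.

We improve the multiplicity theorem of \cite{EP} in three ways.
\begin{enumerate}
\item In every smooth domain, and for \emph{both} boundary conditions, there are two solutions as long as $\lambda$ stays below the value $\lambda^*$ at which the branch of local minima degenerates. If $f\ge0$, $f\not\equiv0$, there is no stable solution for large $\lambda$ (Theorem \ref{main}).
\item If $\Omega$ is convex and $f\le0$, the Navier problem has two solutions for \emph{every} $\lambda>0$, and the vanishing moment approximation converges uniformly (Theorem \ref{convex}). No symmetry is assumed.
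\item If $\Omega$ is an annulus and $f$ is radial, both problems have \emph{infinitely many} solutions for \emph{every} $\lambda$ (Theorem \ref{annulus}).
\end{enumerate}
The last result applies to $f\equiv1$, so the question on the threshold has a negative answer. By the first result, nonexistence for large positive data does hold in every domain within the class of stable solutions.

The paper is arranged as follows. Section \ref{prel} contains the functional setting and some integral identities. In Section \ref{var} we give a variational formulation common to both problems and study the stable branch. Section \ref{nbc} treats large data under Navier conditions, by means of a maximum principle for $\Delta u$, degree theory and Morse theory. Section \ref{ann} treats the annulus by a shooting argument. Section \ref{further} lists what remains open.

\section{Preliminaries. Functional setting}\label{prel}

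We write $X_D=W^{2,2}_0(\Omega)$ and $X_N=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$, and $X$ stands for either space. The scalar product is $(u,v)=\int_\Omega\Delta u\,\Delta v$. Its norm $\|\cdot\|$ is equivalent to that of $W^{2,2}(\Omega)$, so $X$ is compactly embedded in $C^{0,1/2}(\overline\Omega)$. The Laplacian is an isomorphism from $X_N$ onto $L^2(\Omega)$, and the functions in $C^\infty(\overline\Omega)$ that vanish on $\partial\Omega$ are dense in $X_N$. The letters $c,C$ denote positive constants that may change from line to line, and $t^\pm=\max\{\pm t,0\}$.

\begin{definition}
A \emph{solution} is a function $u\in X$ such that
\begin{equation}\label{weak}
\int_\Omega\Delta u\,\Delta\phi=\int_\Omega\big(\det(D^2u)+\lambda f\big)\phi\qquad\hbox{for all }\phi\in X.
\end{equation}
The choice $X=X_D$ corresponds to \eqref{dir}, and $X=X_N$ to \eqref{nav}.
\end{definition}

Let
$$[u,v]=u_{x_1x_1}v_{x_2x_2}+u_{x_2x_2}v_{x_1x_1}-2u_{x_1x_2}v_{x_1x_2},\qquad T(u,v,w)=\frac12\int_\Omega[u,v]\,w,$$
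so that $[u,u]=2\det(D^2u)$. Symmetry properties of $T$ are classical for von K\'arm\'an plates, see \cite[Section 1.4]{CL} and \cite{TB}. The one we need does not involve the normal derivative.

\begin{lemma}\label{sym}
For $u,v,w\in X_N$,
\begin{equation}\label{ibp}
T(u,v,w)=-\frac12\int_\Omega\cof(D^2u)\nabla v\cdot\nabla w.
\end{equation}
The form $T$ is symmetric on $X_N$, and
\begin{equation}\label{bounds}
|T(u,v,w)|\le C\|u\|\,\|v\|\,\|w\|_\infty,\qquad |T(u,v,w)|\le C\|u\|\,\|\nabla v\|_4\|\nabla w\|_4.
\end{equation}
\end{lemma}

\begin{proof}
For smooth functions $[u,v]=\dv(\cof(D^2u)\nabla v)$. As $w=0$ on $\partial\Omega$, \eqref{ibp} follows by integration by parts and density. Thus $T$ is symmetric in $v,w$, and by definition it is symmetric in $u,v$. H\"older's inequality gives \eqref{bounds}.
\end{proof}

For $\zeta\in C^2(\overline\Omega)$ and $u\in W^{1,2}(\Omega)$ we put
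$$q_\zeta(u)=-\frac12\int_\Omega\cof(D^2\zeta)\nabla u\cdot\nabla u.$$
This quadratic form is nonnegative when $\zeta$ is concave.

\begin{lemma}\label{geo}
Let $\Omega$ be convex and $0\le\zeta\in C^2(\overline\Omega)$.
\begin{itemize}
\item[i)] If $u\in X_N$, then $\int_\Omega\zeta\det(D^2u)\ge q_\zeta(u)$.
\item[ii)] If $u\in C^\infty(\overline\Omega)$ and $\zeta=0$ on $\partial\Omega$, then $\int_\Omega\zeta\det(D^2u)\le q_\zeta(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
By density we may assume that $u$ is smooth. With $\nabla^\perp u=(u_{x_2},-u_{x_1})$ we have $\cof(D^2u)\nabla u=-\dv(\nabla^\perp u\otimes\nabla^\perp u)$. Two integrations by parts give
$$2\int_\Omega\zeta\det(D^2u)=2q_\zeta(u)+\int_{\partial\Omega}\Big(\zeta\,\cof(D^2u)\nabla u\cdot n+\partial_n\zeta\,(\partial_\tau u)^2\Big),$$
where $\tau$ is the unit tangent. In case i), $\partial_\tau u=0$ and $\cof(D^2u)n\cdot n=D^2u\,\tau\cdot\tau=\kappa\,\partial_nu$, where $\kappa\ge0$ is the curvature. So the boundary integrand equals $\zeta\kappa(\partial_nu)^2\ge0$. In case ii), $\zeta=0$ and $\partial_n\zeta\le0$ on $\partial\Omega$.
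\end{proof}

We also need a version of Kato's inequality up to the boundary (compare \cite{BP}).

\begin{lemma}\label{kato}
Let $v\in L^2(\Omega)$ and $k\in L^1(\Omega)$ satisfy $\int_\Omega v\Delta\phi=\int_\Omega k\phi$ for all $\phi\in X_N$. Then
$$\int_\Omega v^+\Delta\zeta\ge\int_{\{v>0\}}k\zeta\qquad\hbox{for all }0\le\zeta\in W^{2,2}(\Omega).$$
\end{lemma}

\begin{proof}
Take $k_j\in C_0^\infty(\Omega)$ with $k_j\to k$ in $L^1$, and solve $\Delta v_j=k_j$ with $v_j=0$ on $\partial\Omega$. By duality $\|v_j-v\|_2\le C\|k_j-k\|_1$, so we may assume $v_j\to v$ in $L^2$ and a.e. Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $\beta'\le1$. Since $\beta(v_j)$ and its gradient vanish on $\partial\Omega$,
$$\int_\Omega\beta(v_j)\Delta\zeta=\int_\Omega\zeta\,\Delta\beta(v_j)\ge\int_\Omega\beta'(v_j)k_j\zeta.$$
Let $j\to\infty$, and then let $\beta'$ tend pointwise to the indicator function of $(0,\infty)$.
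\end{proof}

\section{Variational setting: multiplicity for the Dirichlet and Navier conditions}\label{var}

\subsection{A Lagrangian for both conditions}
Define $h\in X$ and $N:X\times X\to X$ by $(h,w)=\int_\Omega fw$ and $(N(u,v),w)=T(u,v,w)$. Lemma \ref{sym} gives $\|N(u,v)\|\le C\|u\|\,\|v\|_\infty$. Hence $u_j\rightharpoonup u$ implies $N(u_j,u_j)\to N(u,u)$ strongly. Consider the smooth functional
$$J_\lambda(u)=\frac12\int_\Omega|\Delta u|^2-\frac13\int_\Omega u\det(D^2u)-\lambda\int_\Omega fu,\qquad u\in X.$$
By the symmetry of $T$,
$$\nabla J_\lambda(u)=u-N(u,u)-\lambda h.$$
So the critical points of $J_\lambda$ are exactly the solutions, for either choice of $X$.

\begin{remark}
The cubic term used in \cite{EP} is $\int_\Omega u_{x_1}u_{x_2}u_{x_1x_2}$. It equals $\frac13T(u,u,u)$ on $X_D$. On $X_N$ the two differ by a boundary integral, which causes the obstruction observed there.
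\end{remark}

The Hessian of $J_\lambda$ at $u$ is $L_u=I-2N(u,\cdot)$, a self-adjoint compact perturbation of the identity. Its quadratic form is
\begin{equation}\label{Q}
Q_u(w)=\|w\|^2-2\int_\Omega u\det(D^2w)=\|w\|^2+\int_\Omega\cof(D^2u)\nabla w\cdot\nabla w.
\end{equation}
As for second order problems (see \cite{Du}), we call $u\in X$ \emph{stable} if $Q_u\ge0$ on $X$, and \emph{strictly stable} if $Q_u(w)>0$ for all $w\ne0$. In the latter case $Q_u$ is coercive. Every local minimum of $J_\lambda$ is a stable solution.

\subsection{The geometry of $J_\lambda$}
If $\psi\in C_0^\infty(B_1)$ is radial, nonincreasing and nonzero, then $\int\psi\det(D^2\psi)=-\pi\int_0^1(\psi')^3dr>0$. We normalize this integral to be $1$, fix $x_0\in\Omega$, and put $\psi_\varepsilon(x)=\varepsilon^{2/3}\psi((x-x_0)/\varepsilon)$ for small $\varepsilon$. By scaling and \eqref{bounds},
\begin{equation}\label{bump}
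\begin{gathered}
T(\psi_\varepsilon,\psi_\varepsilon,\psi_\varepsilon)=1,\\
|T(u,u,\psi_\varepsilon)|\le C\varepsilon^{2/3}\|u\|^2,\qquad |T(u,\psi_\varepsilon,\psi_\varepsilon)|\le C\varepsilon^{1/3}\|u\|.
\end{gathered}
\end{equation}
In particular $J_\lambda(t\psi_\varepsilon)\to-\infty$ as $t\to\infty$. We also note that
\begin{equation}\label{AR}
3J_\lambda(u)-(\nabla J_\lambda(u),u)=\tfrac12\|u\|^2-2\lambda(h,u).
\end{equation}
The next lemma is the analogue of a known property of superlinear second order problems \cite{W}. Homology is singular, with real coefficients.

\begin{lemma}\label{acyclic}
Let $\ell<-\lambda^2\|h\|^2$ and $J_\lambda^\ell=\{J_\lambda\le\ell\}$. Then $H_j(X,J_\lambda^\ell)=0$ for all $j$.
\end{lemma}

\begin{proof}
The set $J_\lambda^\ell$ is nonempty, so it suffices to contract each compact $Z\subset J_\lambda^\ell$ to a point within $J_\lambda^\ell$. On $J_\lambda^\ell$ we have $T(u,u,u)>0$ and, by \eqref{AR},
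$$(\nabla J_\lambda(u),u)\le3\ell+2\lambda^2\|h\|^2<0.$$
Hence $Z$ can be dilated to $RZ$ inside $J_\lambda^\ell$, for any $R\ge1$. For $u\in Z$ and $t\in[0,1]$ let $u_t=(1-t)u+t\psi_\varepsilon$. By \eqref{bump},
$$T(u_t,u_t,u_t)=(1-t)^3T(u,u,u)+t^3+O(\varepsilon^{1/3})\ge c>0$$
uniformly, if $\varepsilon$ is small. Fix such an $\varepsilon$. For large $R$ the homotopy $Ru_t$ stays in $J_\lambda^\ell$ and contracts $RZ$ to $R\psi_\varepsilon$.
\end{proof}

Stable functions satisfy an approximate sub-mean value inequality. This gives a one-sided bound that is much stronger than the Sobolev inequality.

\begin{lemma}\label{log}
There is $C=C(\Omega)$ such that every stable $u\in X$ satisfies
$$\max_{\overline\Omega}u\le C\log^2(2+\|u\|).$$
\end{lemma}

\begin{proof}
Let $\delta=(2+\|u\|)^{-2}$. By the embedding in $C^{0,1/2}(\overline\Omega)$,
\begin{equation}\label{osc}
|u(x)-u(y)|\le C\quad\hbox{if }|x-y|\le8\delta.
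\end{equation}
Let $x\in\Omega$ with $d=\mathrm{dist}(x,\partial\Omega)\ge8\delta$. A bar will denote the mean over the circle of radius $r$ centered at $x$. Let $p(r)$ equal $r/\delta$ on $[0,\delta]$, $1$ on $[\delta,d/4]$, $2-4r/d$ on $[d/4,d/2]$, and $0$ afterwards. The function $w(y)=\int_{|y-x|}^\infty p\,dr$ belongs to $X_D$, and $\det(D^2w)=pp'/r$. The inequality $Q_u(w)\ge0$ reads
$$\int_0^{d/2}\bar u\,(p^2)'\,dr\le\int_0^{d/2}\Big(p'+\frac pr\Big)^2r\,dr\le C\log\frac1\delta.$$
Both $(p^2)'dr$ on $[0,\delta]$ and $-(p^2)'dr$ on $[d/4,d/2]$ are probability measures. With \eqref{osc} we deduce that
\begin{equation}\label{submean}
u(x)-\bar u(r)\le C\log\frac1\delta\quad\hbox{for some }r\in[d/4,d/2].
\end{equation}

Let $-\Delta\vartheta=1$ in $\Omega$, $\vartheta=0$ on $\partial\Omega$, and $\Phi=\log(1+\vartheta/\delta)$. By Hopf's lemma $\vartheta+|\nabla\vartheta|^2\ge c$ in $\Omega$. Therefore
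$$-\Delta\Phi=\frac{\vartheta+\delta+|\nabla\vartheta|^2}{(\vartheta+\delta)^2}\ge\frac c{d^2}\quad\hbox{in }B_{d/2}(x),$$
and so $\Phi(x)-\bar\Phi(r)\ge c$ for $r\in[d/4,d/2]$. Take $A=C_1\log(1/\delta)$ with $C_1=C_1(\Omega)$ large. By \eqref{submean}, $u-A\Phi$ cannot attain its maximum at $x$. The maximum is thus attained within distance $8\delta$ of $\partial\Omega$, where $u\le C$. Hence $u\le C+A\max\Phi\le C\log^2(1/\delta)$.
\end{proof}

\subsection{The Palais-Smale condition}
The argument of \cite{EP} applies to both spaces.

\begin{lemma}\label{PS}
$J_\lambda$ satisfies the Palais-Smale condition at every level.
\end{lemma}

\begin{proof}
A Palais-Smale sequence $u_j$ is bounded by \eqref{AR}. Along a weakly convergent subsequence, $u_j=\nabla J_\lambda(u_j)+N(u_j,u_j)+\lambda h$ converges strongly.
\end{proof}

\subsection{The multiplicity result in general domains}
Let $K$ be the norm of the trilinear form $T$ on $X$, and let
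$$\lambda^*=\sup\{\Lambda\ge0\,:\,\hbox{there is a strictly stable solution for each }\lambda\in[0,\Lambda]\}.$$

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb{R}^2$ be a smooth bounded domain and $f\in L^1(\Omega)$, $f\not\equiv0$. Consider \eqref{P} with either \eqref{dir} or \eqref{nav}. Then $\lambda^*\ge(4K\|h\|)^{-1}$, and the following holds.
\begin{itemize}
\item[a)] For $0\le\lambda<\lambda^*$ there are at least two solutions: a strict local minimum of $J_\lambda$ and a critical point at a mountain pass level.
\item[b)] For each $\lambda$ there is at most one stable solution. If $\lambda^*<\infty$, there is a stable solution for $\lambda=\lambda^*$, and it is not strictly stable.
\item[c)] If $f\ge0$, there is no stable solution for large $\lambda$. In particular $\lambda^*<\infty$, and $J_\lambda$ has no local minimum for large $\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
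{\it Step 1.- The lower bound and a).} If $4K\lambda\|h\|<1$, the smaller root of $KR^2+\lambda\|h\|=R$ satisfies $2KR<1$. So $u\mapsto N(u,u)+\lambda h$ is a contraction of the ball $\|u\|\le R$. Its fixed point satisfies $Q_u(w)\ge(1-2KR)\|w\|^2$, which gives the bound for $\lambda^*$.

If $u$ is any strictly stable solution, then
$$J_\lambda(u+w)-J_\lambda(u)=\tfrac12Q_u(w)-\tfrac13T(w,w,w)\ge c\|w\|^2$$
for small $\|w\|$. Since $J_\lambda$ is unbounded below, Lemma \ref{PS} and the mountain pass theorem \cite{AmR} give a critical value greater than $J_\lambda(u)$.

{\it Step 2.- Proof of b).} Let $u,v$ be stable solutions and $w=u-v$. Subtracting the equations we get $(L_u+L_v)w=0$. Both operators are nonnegative, so $L_uw=L_vw=0$. Then $N(w,w)=0$, that is, $\det(D^2w)=0$ a.e. The Alexandrov-Bakelman estimate $\|w\|_\infty^2\le C\|\det(D^2w)\|_1$ of \cite[Lemma 9.2]{GT} extends to $X_N$ by density, and gives $w=0$.

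Every solution satisfies $L_uu=2\lambda h-u$. For a stable one this implies
\begin{equation}\label{Quu}
0\le Q_u(u)=2\lambda\int_\Omega fu-\|u\|^2,
\end{equation}
and so $\|u\|\le2\lambda\|h\|$. As $\lambda\uparrow\lambda^*<\infty$, a subsequence of the stable solutions converges strongly, as in Lemma \ref{PS}. The limit is a stable solution for $\lambda^*$. If it were strictly stable, the implicit function theorem would contradict the definition of $\lambda^*$.

{\it Step 3.- Proof of c).} Let $u$ be a stable solution with $\lambda\ge2$. Since $f\ge0$ and $\|u\|\le2\lambda\|h\|$, Lemma \ref{log} and \eqref{Quu} give
$$Q_u(u)+\|u\|^2\le C\lambda\log^2\lambda.$$
Fix $\phi\in C_0^\infty(\Omega)$ with $\int_\Omega f\phi=1$. For large $\lambda$ we have $(L_uu,\phi)=2\lambda-(u,\phi)\ge\lambda$. By the Cauchy-Schwarz inequality for $L_u$,
$$\lambda^2\le Q_u(u)\,Q_u(\phi)\le C\lambda\log^2\lambda\,(1+\|u\|)\le C\lambda^{3/2}\log^3\lambda.$$
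This fails for large $\lambda$.
\end{proof}

\section{Large data with Navier boundary conditions}\label{nbc}

In this section $X=X_N$, $\Omega$ is convex, and $f=-g$ with $0\le g\in L^1(\Omega)$. Given a solution $u$, we write
$$\omega=\Delta u,\qquad k=\det(D^2u)-\lambda g.$$
By \eqref{weak}, Lemma \ref{kato} applies to the pairs $(\omega,k)$ and $(-\omega,-k)$. Moreover
\begin{equation}\label{amgm}
k\le\det(D^2u)\le\omega^2/4.
\end{equation}
Let $S_\lambda$ be the set of solutions with $\omega\ge0$ a.e. We first show that it is separated from the other solutions.

\begin{lemma}\label{gap}
There is $c_0=c_0(\Omega)>0$ such that, for any $\lambda\ge0$, every solution with $\|\omega^-\|_2\le c_0$ belongs to $S_\lambda$.
\end{lemma}

\begin{proof}
Let $\zeta\in X_N$ solve $-\Delta\zeta=\omega^-$, so that $\zeta\ge0$. Lemma \ref{kato} for $(-\omega,-k)$ and \eqref{amgm} give
$$\|\omega^-\|_2^2\le\int_{\{\omega<0\}}k\zeta\le\tfrac14\|\zeta\|_\infty\|\omega^-\|_2^2\le C\|\omega^-\|_2^3.$$
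Take $c_0=1/(2C)$.
\end{proof}

\begin{lemma}\label{apriori}
Let $u\in S_\lambda$. For every concave $\zeta\in C^2(\overline\Omega)$ with $\zeta\ge0$,
\begin{equation}\label{concave}
q_\zeta(u)\le\lambda\int_\Omega g\zeta.
\end{equation}
Moreover,
\begin{equation}\label{holder}
\|\nabla u\|_2+\|u\|_{C^{0,1/4}(\overline\Omega)}\le C(\Omega)\,(\lambda\|g\|_1)^{1/2},
\end{equation}
and $\bigcup_{0\le\lambda\le\Lambda}S_\lambda$ is bounded in $X_N$ for each $\Lambda<\infty$.
\end{lemma}

\begin{proof}
By \eqref{amgm}, $k\le0$ on $\{\omega=0\}$. Lemmas \ref{geo} i) and \ref{kato} then yield
$$q_\zeta(u)-\lambda\int_\Omega g\zeta\le\int_\Omega k\zeta\le\int_{\{\omega>0\}}k\zeta\le\int_\Omega\omega\Delta\zeta\le0,$$
which is \eqref{concave}. For $x_0\in\Omega$ and $0<r\le\mathrm{diam}\,\Omega$ choose $\zeta=C-(r^2+|x-x_0|^2)^{3/4}$, with $C=C(\Omega)$ so large that $\zeta\ge0$. Since $-D^2\zeta\ge\frac34(r^2+|x-x_0|^2)^{-1/4}I$, we obtain
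$$\int_{\Omega\cap B_r(x_0)}|\nabla u|^2\le C\lambda\|g\|_1\,r^{1/2}.$$
Morrey's growth lemma \cite[Theorem 7.19]{GT}, applied to the extension of $u$ by zero, gives \eqref{holder}.

Now let $\varepsilon>0$. By \eqref{holder} and the Arzel\`a-Ascoli theorem there are finitely many $\phi_j\in C_0^\infty(\Omega)$ such that each $u\in S_\lambda$, $\lambda\le\Lambda$, satisfies $\|u-\phi_j\|_\infty\le\varepsilon$ for some $j$. Testing the equation with $u$, and using Lemma \ref{sym} and \eqref{holder},
$$\|u\|^2=T(u,u,u-\phi_j)+q_{\phi_j}(u)-\lambda\int_\Omega gu\le C(\Omega)\,\varepsilon\|u\|^2+C(\varepsilon,\Lambda,g,\Omega).$$
It remains to fix $\varepsilon$ small.
\end{proof}

The next estimate will force the rescaled limits to be convex. It combines the classical Picone device of dividing by a positive supersolution with the Bellman form of the Monge-Amp\`ere operator (see \cite{Kr}).

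\begin{lemma}\label{picone}
For each $u\in S_\lambda$ there is $\mu\in L^2(\Omega)$ such that
\begin{equation}\label{mu1}
\int_\Omega\mu\,\xi^2\ge-\int_\Omega|\nabla\xi|^2\qquad\hbox{for all }\xi\in W^{1,2}_0(\Omega),
\end{equation}
and such that, a.e. in $\Omega$, every real symmetric matrix $A\ge0$ with $\tr A=1$ satisfies
\begin{equation}\label{mu2}
\mu\le\tr(AD^2u)-2\sqrt{\lambda g\det A}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $\mu$ be the smaller eigenvalue of the Hermitian matrix $H=D^2u+i\sqrt{\lambda g}\,P$. The Hermitian matrix $\hat A=A-i\sqrt{\det A}\,P$ has trace $1$ and determinant $0$, so it is an orthogonal projection of rank one. Hence $\mu\le\tr(\hat AH)$, which is \eqref{mu2}.

Since $\tr H=\omega$ and $\det H=k$, we have $k=\mu(\omega-\mu)$. As $\omega\ge0$, for $\varepsilon>0$ we get
$$\frac k{\omega+\varepsilon}=\mu-\frac{\mu^2+\varepsilon\mu}{\omega+\varepsilon}\le\mu+\frac\varepsilon4.$$
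Let $\xi\in C_0^\infty(\Omega)$, and let $\omega_j\ge0$ be mollifications of $\omega$. On the support of $\xi$ we have $\omega_j\to\omega$ a.e. and $\Delta\omega_j\to k$ in $L^1$. Furthermore
$$\int_\Omega\frac{\xi^2\Delta\omega_j}{\omega_j+\varepsilon}=\int_\Omega\Big|\frac{\xi\nabla\omega_j}{\omega_j+\varepsilon}-\nabla\xi\Big|^2-\int_\Omega|\nabla\xi|^2\ge-\int_\Omega|\nabla\xi|^2.$$
Letting $j\to\infty$ and then $\varepsilon\to0$ proves \eqref{mu1} for such $\xi$. The general case follows by density.
\end{proof}

We recall some facts from \cite[Chapter 1]{Gu}. The Monge-Amp\`ere measure $\mathcal{M}v$ of a convex function $v$ equals $\det(D^2v)\,dx$ when $v$ is smooth. If convex functions converge locally uniformly, their measures converge against continuous functions with compact support. An \emph{Alexandrov solution} of
\begin{equation}\label{MA}
\det(D^2v)=g\hbox{ in }\Omega,\qquad v=0\hbox{ on }\partial\Omega,
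\end{equation}
is a convex $v\in C(\overline\Omega)$ with zero boundary values and $\mathcal{M}v=g\,dx$. There is at most one.

\begin{theorem}\label{convex}
Let $\Omega\subset\mathbb{R}^2$ be smooth, bounded and convex, and let $f=-g$ with $0\le g\in L^1(\Omega)$.
\begin{itemize}
\item[a)] For every $\lambda>0$, problem \eqref{P}, \eqref{nav} has at least two solutions, and at least one of them belongs to $S_\lambda$.
\item[b)] For any choice of $u_\lambda\in S_\lambda$, the functions $u_\lambda/\sqrt\lambda$ converge uniformly on $\overline\Omega$, as $\lambda\to\infty$, to the Alexandrov solution of \eqref{MA}.
\item[c)] If $\Omega$ is a disk, then $S_\lambda$ consists of a single, strictly stable, solution, whether or not $g$ is radial. Thus $\lambda^*=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1.- $S_\lambda$ is not empty.} By Lemma \ref{apriori} there is $R$ such that $\|u\|<R$ on $S_t$ for $0\le t\le\lambda$. Consider the bounded open set
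$$\mathcal{O}=\{u\in X_N\,:\,\|u\|<R,\ \|(\Delta u)^-\|_2<c_0\}.$$
By Lemma \ref{gap}, the zeros of $\nabla J_t$ in $\overline{\mathcal{O}}$ are exactly the points of $S_t$, and these lie in $\mathcal{O}$. By \eqref{holder} we have $S_0=\{0\}$, and the Hessian at $0$ is the identity. The homotopy invariance of the Leray-Schauder degree gives
\begin{equation}\label{degree}
\deg(\nabla J_\lambda,\mathcal{O},0)=\deg(\nabla J_0,\mathcal{O},0)=1.
\end{equation}

{\it Step 2.- There is a second solution.} Suppose that $J_\lambda$ has only one critical point $u$. The functional is $C^2$, it satisfies the Palais-Smale condition, and its gradient is a compact perturbation of the identity. In this situation the critical groups $C_j(J_\lambda,u)$ are isomorphic to $H_j(X,J_\lambda^\ell)$ for any $\ell<J_\lambda(u)$. Moreover, the Leray-Schauder index of $u$ equals $\sum_j(-1)^j\dim C_j(J_\lambda,u)$. See \cite[Theorems I.4.2 and II.3.2]{Ch}. By Lemma \ref{acyclic} the index is $0$, which contradicts \eqref{degree}. This proves a).

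{\it Step 3.- The rescaled limits are convex subsolutions.} Put $v_\lambda=u_\lambda/\sqrt\lambda$. By \eqref{holder}, every sequence $\lambda\to\infty$ has a subsequence along which $v_\lambda\to v$ uniformly and weakly in $W^{1,2}_0(\Omega)$. For $\xi\in C_0^\infty(\Omega)$ and a constant matrix $A$ as in Lemma \ref{picone},
$$\int_\Omega v_\lambda\tr\big(AD^2(\xi^2)\big)\ge2\sqrt{\det A}\int_\Omega\sqrt g\,\xi^2-\frac1{\sqrt\lambda}\int_\Omega|\nabla\xi|^2.$$
We pass to the limit. Then we take for $\xi^2$ the translates of an even mollifier $\rho_\delta$, supported in $B_\delta$, whose square root is smooth. At distance greater than $\delta$ from $\partial\Omega$, the matrix $G=D^2(v*\rho_\delta)$ satisfies
$$\tr(AG)\ge2\sqrt{\det A}\;(\sqrt g*\rho_\delta)\qquad\hbox{for all }A\ge0.$$
Hence $G\ge0$. Choosing $A=\cof(G+tI)$ and letting $t\downarrow0$ gives $\det G\ge(\sqrt g*\rho_\delta)^2$. As $\delta\to0$ we conclude that $v$ is convex and $\mathcal{M}v\ge g\,dx$.

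{\it Step 4.- The limits solve \eqref{MA}.} Assume $0\in\Omega$, and let $\gamma$ be the Minkowski functional of $\Omega$. Let $\chi$ be smooth, convex and nondecreasing, with $\chi=0$ near $0$ and $\chi(1)=1$. Then $\zeta=1-\chi\circ\gamma$ is smooth, concave, positive in $\Omega$ and zero on $\partial\Omega$. By dilating and mollifying $v$ we find convex $V_j\in C^\infty(\overline\Omega)$ that tend to $v$ uniformly and in $W^{1,2}(\Omega)$. Lemma \ref{geo} ii), the weak lower semicontinuity of $q_\zeta$ and \eqref{concave} give
$$\int_\Omega\zeta\,d\mathcal{M}v\le\liminf_{j}\int_\Omega\zeta\det(D^2V_j)\le q_\zeta(v)\le\liminf_\lambda q_\zeta(v_\lambda)\le\int_\Omega\zeta g.$$
Together with Step 3 this shows that $\mathcal{M}v=g\,dx$. By uniqueness the whole family converges, and b) follows.

{\it Step 5.- The disk.} By scaling, let $\Omega=B_1$. Take $u\in S_\lambda$ and a smooth $w$ that vanishes on $\partial\Omega$. Write $w=\varphi\eta$, with $\varphi=(1-|x|^2)/2$ and $\eta$ smooth. The field $Y=\varphi\nabla\eta$ vanishes on $\partial\Omega$. Since $[u,\varphi]=-\omega$, an integration by parts gives
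$$\int_\Omega\cof(D^2u)\nabla w\cdot\nabla w=\int_\Omega\cof(D^2u)Y\cdot Y+\int_\Omega\omega\varphi\eta^2\ge\int_\Omega\mu|Y|^2\ge-\int_\Omega|DY|^2.$$
Here we used \eqref{mu2} with $A$ of rank one, and \eqref{mu1} with $\xi=|Y|$. Next,
$$\int_\Omega|DY|^2=\int_\Omega\big((\dv Y)^2+(\mathrm{curl}\,Y)^2\big),\qquad(\mathrm{curl}\,Y)^2=|x|^2|\nabla\eta|^2-(x\cdot\nabla\eta)^2.$$
Also $\Delta w=\dv Y-s$ with $s=x\cdot\nabla\eta+2\eta$, and
$$-2\int_\Omega s\dv Y=\int_\Omega\varphi\big(6|\nabla\eta|^2+x\cdot\nabla|\nabla\eta|^2\big)=\int_\Omega(4\varphi+|x|^2)|\nabla\eta|^2.$$
Inserting these formulas in \eqref{Q},
$$Q_u(w)\ge\int_\Omega\big(s^2+(x\cdot\nabla\eta)^2+4\varphi|\nabla\eta|^2\big)\ge2\int_\Omega\eta^2\ge2\int_\Omega w^2.$$
By density $u$ is strictly stable. Step 2 in the proof of Theorem \ref{main} gives uniqueness.
\end{proof}

\begin{remark}
Part c) shows that the sign condition in Theorem \ref{main} c) cannot be dropped. Part b) is the convergence of the vanishing moment method under the homogeneous conditions \eqref{nav}. In \cite{FN1,FN2} the boundary conditions are inhomogeneous, and we do not treat that variant.
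\end{remark}

\section{Infinitely many solutions in an annulus}\label{ann}

Let $\Omega=\{a<|x|<b\}$ with $0<a<b$, let $f\in L^1(\Omega)$ be radial, and fix $\lambda$. The function $F(r)=\lambda\int_a^rf(s)s\,ds$ is absolutely continuous on $[a,b]$. If $u(x)=\int_a^{|x|}p\,dr$, then $\Delta u=p'+p/r$ and $\det(D^2u)=pp'/r$. So $u$ is a solution provided that $p\in C^2([a,b])$ satisfies, for some constant $M$,
\begin{equation}\label{ode}
(rp')'-\frac pr=\frac{p^2-M^2}2+F,\qquad\int_a^bp\,dr=0,
\end{equation}
together with $p=0$ (Dirichlet) or $p+rp'=0$ (Navier) at $r=a,b$. In a disk, regularity at the origin determines the constant of integration. In an annulus it is free, and we shall take it large.

We put $p=My$ and truncate the nonlinearity:
\begin{equation}\label{y}
\frac1M(ry')'=\frac{\min\{y^2,9\}-1}2+e,\qquad e=\frac y{Mr}+\frac F{M^2}.
\end{equation}
Let $z=\sqrt{r/M}\,y'$. For $\sigma\in[0,3/2]$ we prescribe
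$$y(a)=0,\ z(a)=\sigma\ \hbox{ (Dirichlet)},\qquad y(a)=\sigma,\ y'(a)=-\sigma/a\ \hbox{ (Navier)}.$$
The solution exists on $[a,b]$ and depends continuously on $(M,\sigma)$. Define
$$m(M,\sigma)=\int_a^by\,dr,\qquad E=\frac{z^2}2+V(y),\qquad V(y)=\frac y2-\frac{y^3}6.$$
Observe that $V\le1/3$ on $[-2,\infty)$, with equality at $-2$ and $1$, and that $V\ge0$ on $[0,3/2]$. From now on $M$ is large, and all constants and error terms are uniform in $M$ and $\sigma$. Wherever $|y|\le3$ we have $e=O(1/M)$ and
\begin{equation}\label{Eprime}
E'=-\frac{z^2}{2r}+\sqrt{\frac Mr}\,ez.
\end{equation}
By Young's inequality,
\begin{equation}\label{Eineq}
-\frac{3z^2}{4r}-\frac CM\le E'\le-\frac{z^2}{4r}+\frac CM.
\end{equation}
Moreover, by \eqref{y},
\begin{equation}\label{escape}
(ry')'\ge M/4\quad\hbox{wherever }y\ge5/4.
\end{equation}

\begin{lemma}\label{trap}
If $\sigma=0$, or if $y$ vanishes somewhere in $(a,b]$, then $-2\le y\le3/2$ and $|z|\le C$ on $[a,b]$. In that case, for each polynomial $\gamma$,
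\begin{equation}\label{average}
\frac12\int_a^b\gamma(y)(y^2-1)\,dr=-\int_a^b\gamma'(y)z^2\,dr+O(M^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma=0$, then $E(a)=0$. By \eqref{Eineq}, $V(y)\le C/M$ as long as $|y|\le3$. Hence
\begin{equation}\label{zero}
-2<y\le C/M\quad\hbox{on }[a,b].
\end{equation}

Let $\sigma>0$. Let $r_1$ be the first zero of $y$ in $(a,b]$, and let $r_0$ be a maximum point of $y$ on $[a,r_1]$. If $r_0$ is interior, then $z(r_0)=0$, and $y(r_0)<5/4$ by \eqref{escape}. Otherwise $r_0=a$, we are in the Navier case, and $z(r_0)^2\le C/M$. In both cases $0\le y\le3/2$ on $[a,r_1]$, and
$$E(r_0)\le V(y(r_0))+C/M\le1/3+C/M.$$
Suppose that $y$ reaches $-2$ or $1$ after $r_1$, for the first time at $r_2$. Then $E(r_2)\ge1/3$, and \eqref{Eineq} gives
$$\int_{r_0}^{r_2}z^2\,dr\le\frac CM,\qquad E\ge\frac13-\frac CM\ \hbox{ on }[r_0,r_2].$$
Since $V\le11/48$ on $[0,1/2]$, it follows that $y(r_0)>1/2$, and that $|z|\ge1/3$ at the points of $[r_0,r_1]$ where $y\le1/2$. Therefore
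$$\int_{r_0}^{r_1}z^2\,dr=\int_{r_0}^{r_1}\sqrt{\frac rM}\,|z|\,|y'|\,dr\ge\frac16\sqrt{\frac aM},$$
a contradiction for large $M$. This proves the bound for $y$. The bound for $z$ follows from $E\le E(a)+C/M$. Finally, multiplying \eqref{y} by $\gamma(y)$ and integrating by parts gives \eqref{average}.
\end{proof}

\begin{lemma}\label{sign}
For large $M$ we have $m(M,0)<0<m(M,3/2)$.
\end{lemma}

\begin{proof}
For $\sigma=0$, \eqref{average} with $\gamma=1$ gives $\int_a^by^2\,dr=b-a+o(1)$. By \eqref{zero}, $m(M,0)\le-(b-a)/2+o(1)$.

For $\sigma=3/2$ we show that $y>0$ on $(a,b]$. In the Navier case, \eqref{escape} gives $ry'\ge-3/2+M(r-a)/4$ as long as $y\ge5/4$. So $y$ decreases by at most $C/M$ and never reaches $5/4$. In the Dirichlet case, suppose that $y$ has a zero in $(a,b]$. Then Lemma \ref{trap} applies, and $y$ increases up to a first critical point $r_0$, at which $E(r_0)\le1/3$. But
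$$\int_a^{r_0}z^2\,dr=\int_a^{r_0}\sqrt{r/M}\,zy'\,dr\le CM^{-1/2}.$$
By \eqref{Eineq}, $E(r_0)\ge9/8-o(1)$, a contradiction.
\end{proof}

Next we show that trajectories with zero mean turn many times around the origin.

\begin{lemma}\label{wind}
There is $c>0$ with the following property. If $M$ is large and $m(M,\sigma)=0$, then $\int_a^bz^2\,dr\ge c$, and $E\ge c$ on $[a,b]$. Writing $(y,z)=\rho(\sin\theta,\cos\theta)$ with $\rho>0$, $\theta$ continuous and $\theta(a)\in[0,\pi)$, we also have $\theta(b)\ge c\sqrt M$.
\end{lemma}

\begin{proof}
Since $m=0$, Lemma \ref{trap} applies. We shall use the identity
\begin{equation}\label{V}
V(y)=\frac y3-\frac{y(y^2-1)}6.
\end{equation}
Suppose that $\int_a^bz^2\,dr\to0$ along a sequence with $M\to\infty$ and $m=0$. By \eqref{Eineq}, along a subsequence $E$ converges uniformly to a constant $E_0$. By \eqref{average} with $\gamma=y^2-1$, we have $y^2\to1$ in $L^2$. Then \eqref{V} gives $y\to3E_0$ in $L^1$. The condition $m=0$ forces $E_0=0$, which is incompatible with $y^2\to1$. Thus $\int_a^bz^2\,dr\ge c$.

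By \eqref{Eprime}, $(rE)'=V(y)+O(M^{-1/2})$. We integrate this, and use \eqref{V}, $m=0$, and \eqref{average} with $\gamma=y$. The result is the Pohozaev type identity
$$bE(b)=aE(a)+\frac13\int_a^bz^2\,dr+O(M^{-1/2}).$$
As $E(a)\ge0$, we get $E(b)\ge c$. By \eqref{Eineq}, $E\ge E(b)-C/M$ on $[a,b]$. Hence $E\ge c$ there, and $c\le\rho\le C$.

We have $y'=\sqrt{M/r}\,z$ and $z'=\sqrt{M/r}\,(y^2-1)/2+O(1)$. Consequently
$$\rho^2\theta'=zy'-yz'=\sqrt{\frac Mr}\Big(2E-\frac y2-\frac{y^3}6\Big)+O(1).$$
So $\theta'\ge c\sqrt M$ wherever $y\le0$. It follows that each component of $\{y<0\}$ has length at most $CM^{-1/2}$, and that $\theta$ crosses $\pi\mathbb{Z}$ only upwards. On the other hand, $m=0$ and $|y|\le2$ imply
$$2\,|\{y<0\}|\ge\int_a^by^-\,dr=\frac12\int_a^b|y|\,dr\ge\frac14\int_a^by^2\,dr=\frac{b-a}4+o(1).$$
Hence $y$ has at least $c\sqrt M$ zeros, and the bound for $\theta(b)$ follows.
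\end{proof}

\begin{theorem}\label{annulus}
Let $\Omega$ be an annulus and let $f\in L^1(\Omega)$ be radial. For every $\lambda\in\mathbb{R}$, equation \eqref{P} with either \eqref{dir} or \eqref{nav} has a sequence of radial solutions $u_j$ such that $\|u_j\|\to\infty$ and $J_\lambda(u_j)\to\infty$.
\end{theorem}

\begin{proof}
Fix $M_0$ large and let
$$Z=\{(M,\sigma)\in[M_0,\infty)\times[0,3/2]\,:\,m(M,\sigma)=0\}.$$
On $Z$ the truncation is inactive by Lemma \ref{trap}. So $p=My$ satisfies \eqref{ode} and the boundary condition at $a$. Define on $Z$
$$\Theta=\theta(b)\ \hbox{ (Dirichlet)},\qquad\Theta=\theta(b)+\arctan\sqrt{Mb}\ \hbox{ (Navier)}.$$
This function is continuous by Lemma \ref{wind}. Since $y+ry'=\rho(\sin\theta+\sqrt{Mr}\cos\theta)$, the boundary condition at $b$ holds exactly when $\Theta\in\pi\mathbb{Z}$.

By compactness $\Theta$ has a maximum $\Theta_0$ on $Z\cap\{M=M_0\}$. By Lemma \ref{wind} there is $M_1>M_0$ such that $\Theta>\Theta_0+\pi$ on $Z\cap\{M=M_1\}$. The continuous function $m$ has opposite signs on the sides $\sigma=0$ and $\sigma=3/2$ of the rectangle $[M_0,M_1]\times[0,3/2]$, by Lemma \ref{sign}. By the continuation theorem of Leray and Schauder \cite{LS}, its zero set contains a connected set that joins the other two sides. On this set $\Theta$ takes a value in $\pi\mathbb{Z}$.

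We have found a solution $u$ with $M\ge M_0$. It satisfies
$$\|u\|^2\ge c\int_a^b(p')^2r\,dr=cM^3\int_a^bz^2\,dr\ge cM_0^3.$$
Since $M_0$ is arbitrarily large, there is a sequence of solutions with $\|u_j\|\to\infty$. By \eqref{AR}, $J_\lambda(u_j)\to\infty$.
\end{proof}

\section{Further remarks and open problems}\label{further}

\subsection{The threshold}
For $f\equiv1$ in an annulus and large $\lambda$, Theorems \ref{main} and \ref{annulus} show that there are infinitely many solutions and that all solutions are unstable. We do not know whether unstable solutions survive for large $\lambda$ when $f\ge0$ and $\Omega$ is convex, even for nonradial solutions in a disk. Nor have we proved that the set of $\lambda\ge0$ with a stable solution is an interval.

\subsection{Nonradial data}
The proof of Theorem \ref{annulus} needs radial data, because it rests on the constant of integration in \eqref{ode}. That constant is a flux through the inner boundary. This suggests asking whether the theorem holds for all $f\in L^1(\Omega)$ in every multiply connected domain.

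\subsection{Large negative data with Dirichlet conditions}
Under \eqref{dir} we have $\int_\Omega\Delta u=0$, so no nontrivial solution is subharmonic and the method of Section \ref{nbc} does not apply. Whether Theorem \ref{convex} a) holds for the Dirichlet problem remains open.

\end{document}
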